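\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title[Wave breaking for the reduced Ostrovsky equation]
{On the sharp wave-breaking criterion for the reduced Ostrovsky equation via the Weyl function method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which solutions of the reduced Ostrovsky equation $(u_t+uu_x)_x=u$ break, on the line and on the circle. Square integrable data generate a global shock-free solution if and only if $1-3u_0''\ge0$ in the sense of distributions. This proves the breaking criterion proposed by Grimshaw, Helfrich and Johnson. We also find the order of the breaking time near the threshold: if $1-3u_0''$ has a nondegenerate minimum $-\varepsilon$, this time is comparable to $\varepsilon^{-5/6}$. The proofs describe the Jacobian of the flow through the time part of the Lax pair, whose Weyl function has a monotonicity property in the space variable.
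\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main result}

This paper is concerned with the Cauchy problem for the reduced Ostrovsky equation
\begin{align}
&(u_t+uu_x)_x=u,\qquad t>0,\ x\in\Omega,\label{ro}\\
&u(x,0)=u_0(x),\label{ro1}
\end{align}
where $u$ is real-valued and $\Omega$ is either $\R$ or $\T=\R/2\pi\mathbb Z$. Equation \eqref{ro} goes back to the work of Ostrovsky \cite{Os} on long internal waves in a rotating ocean. Hunter \cite{Hu} identified it as a canonical model for weakly dispersive short waves, and Vakhnenko \cite{Va} derived it for high-frequency waves in a relaxing medium. It is therefore also called the Ostrovsky--Hunter or Ostrovsky--Vakhnenko equation.

Equation \eqref{ro} is a short-wave limit of the Degasperis--Procesi equation and has a third-order Lax pair \cite{HW}. The role of the momentum is played by
\[
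F=1-3u_{xx},\qquad F_0=1-3u_0''.
\]
When $F>0$, a reciprocal transformation takes \eqref{ro} to the Tzitz\'eica equation \cite{GHJ,KLM}, and a Riemann--Hilbert (RH) formalism is available \cite{BS}.

Local well-posedness in $H^s(\R)$, $s>3/2$, was proved in \cite{SSK}, and entropy solutions were studied in \cite{CR}. Hunter \cite{Hu} and Liu, Pelinovsky and Sakovich \cite{LPS} showed that sufficiently steep profiles break in finite time. Computations indicate that much gentler profiles break as well \cite{Bo,LPS}. On the basis of formal analysis and numerical evidence, Grimshaw, Helfrich and Johnson \cite{GHJ} proposed that \emph{breaking occurs whenever $F_0$ takes a negative value}. Grimshaw and Pelinovsky \cite{GP} then proved global existence for $u_0\in H^3(\R)$ with $F_0>0$. For sign-changing $F_0$ they obtained a conditional result, which assumes sign information on $u_x$ along two characteristics at later times. To our knowledge, the proposed criterion has remained unproved on both domains.

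The model for such a criterion is McKean's theorem on the Camassa--Holm equation \cite{Mc}. Characterizations of breaking have recently been obtained for the Camassa--Holm equation with linear dispersion \cite{LLY}, the Degasperis--Procesi equation \cite{LYY} and the Novikov equation \cite{Nov}. These results do not cover \eqref{ro}.

Our purpose is to prove the criterion in the class of all continuous weak solutions, and to measure the breaking time. Let $L^2_*$ denote $L^2(\R)$, or the space of functions in $L^2(\T)$ with mean zero. A \emph{shock-free solution} on $[0,T)$ is a distributional solution $u\in C([0,T);L^2_*)$ of \eqref{ro} that is continuous and bounded on $\Omega\times[0,T']$ for every $T'<T$. Lipschitz data in $L^2_*$ have a unique maximal shock-free solution (Proposition \ref{local}), whose lifespan we denote by $T_+$. Figure \ref{fig} outlines the main step in the proof of the following theorem.

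\begin{theorem}\label{main}
Let $u_0\in L^2_*$. The problem \eqref{ro}--\eqref{ro1} has a shock-free solution on $[0,\infty)$ if and only if
\begin{equation}\label{crit}
1-3u_0''\ge0\quad\text{in the sense of distributions}.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If \eqref{crit} holds, the solution is unique, extends to all $t\in\R$, and satisfies $\|u_x(t)\|_\infty\le2\|u_0\|_2^{2/5}$. It belongs to $C(\R;H^s)$ whenever $u_0\in H^s$, $s>3/2$.
\item[(ii)] If $u_0$ is Lipschitz and \eqref{crit} fails, then $T_+<\infty$. The solution stays bounded, and $\operatorname{ess\,inf}_xu_x(x,t)\to-\infty$ as $t\to T_+$. It also breaks at a finite negative time.
\end{itemize}
\end{theorem}

\begin{figure}[ht]
\[
\begin{array}{ccc}
u_0&\xrightarrow{\quad\text{Lax pair along characteristics}\quad}&m(\xi,T)+\xi/3\ \text{ increasing in }\xi\\[6pt]
&&\Big\downarrow\ {\scriptstyle T\to\infty}\\[8pt]
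1-3u_0''\ge0&\xleftarrow{\quad\text{reconstruction of the slope}\quad}&m(\xi,\infty)=-u_0'(\xi)
\end{array}
\]
\caption{A global solution and its Weyl function $m$.}\label{fig}
\end{figure}

To describe data near the threshold, fix $n\in\mathbb N$, $r>0$, $p\ge1$ and $\Lambda\ge1$. We use the following hypothesis, in which $p=2$ corresponds to nondegenerate minima.
\begin{itemize}
\item[(H)] $u_0\in H^3\cap L^2_*$ and $\|F_0\|_\infty+\|F_0'\|_2\le\Lambda$. There are points $\xi_1,\dots,\xi_n$ such that the intervals $|\xi-\xi_j|\le2r$ are disjoint in $\Omega$,
\[
\Lambda^{-1}|\xi-\xi_j|^p\le(\xi-\xi_j)F_0'(\xi)\le\Lambda|\xi-\xi_j|^p\quad\text{a.e. on }I_j=[\xi_j-r,\xi_j+r],
\]
and $F_0\ge\Lambda^{-1}$ outside $\bigcup_jI_j$.
\end{itemize}

\begin{theorem}\label{time}
Let $u_0\in H^3\cap L^2_*$.
\begin{itemize}
\item[(i)] If $F_0\le-\varepsilon<0$ on an interval of length $l$, then $T_+\le9\,l^{-1}\varepsilon^{-1/3}$.
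\item[(ii)] There are $\varepsilon_0,C>0$, depending only on $n,r,p,\Lambda$, such that under {\rm(H)}, if $\min F_0=-\varepsilon$ with $0<\varepsilon<\varepsilon_0$, then
\[
C^{-1}\varepsilon^{-\frac13-\frac1p}\le T_+\le C\varepsilon^{-\frac13-\frac1p}.
\]
\item[(iii)] If {\rm(H)} holds with $p=2$, $u_0\in H^5$ and $\min F_0=0$, then the global solution satisfies $\max_{0\le t\le T}\|\partial_x^4u(t)\|_\infty\ge C^{-1}T^2$ for all $T\ge1$.
\end{itemize}
\end{theorem}

For instance, $u_0=\sigma\cos x$ gives a global solution exactly when $|\sigma|\le1/3$, and $T_+$ is comparable to $(\sigma-1/3)^{-5/6}$ as $\sigma\downarrow1/3$. The peaked periodic wave $(3x^2-\pi^2)/18$, $|x|\le\pi$, studied in \cite{GeP}, satisfies \eqref{crit}, and each of its multiples by a factor larger than one breaks. Theorem \ref{main} also identifies the Sobolev threshold for small-data global existence.

\begin{corollary}\label{cor}
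For $3/2<s\le5/2$, the data with $T_+<\infty$ form an open dense subset of $H^s\cap L^2_*$. For $s>5/2$, all sufficiently small data in this space give global solutions.
\end{corollary}

The proofs have a point in common with the work of Yang, Fan and Liu \cite{YFL} on the modified Camassa--Holm equation. There, global existence reduces to the nonvanishing of the Jacobian of a reciprocal transformation. This Jacobian is read off from an eigenfunction of the Lax pair at a singular value of the spectral parameter, and is then estimated spectrally. The same reduction applies to \eqref{ro}, but two obstacles prevent us from estimating the Jacobian through an RH problem as in \cite{YFL}.

\begin{itemize}
\item[(1)] The spatial spectral problem has weight $F$. For the data of interest $F$ changes sign, and it may be only a distribution. We use instead the \emph{time} part of the Lax pair, in which $F$ does not appear. At the singular spectral value it contains a Schr\"odinger equation in $t$ along each characteristic. The Weyl function of this equation, plus $\xi/3$, is increasing in the label $\xi$ of the characteristic (Proposition \ref{weyl}). For a global solution it converges to $-u_0'$, which forces \eqref{crit}.
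\item[(2)] The conserved quantity used in \cite{GP} is a multiple of $\int F_x^2F^{-7/3}dx$. It diverges at the threshold and gives no lower bound for the lifespan beyond it. We use a local form of this conservation law away from the minima of $F_0$, and cross each minimum by a separate scale-invariant estimate (Proposition \ref{near}).
\end{itemize}
Two ingredients are borrowed. The treatment of continuous solutions follows Dafermos \cite{Da}. The sufficiency of \eqref{crit} rests on preservation of the sign of the momentum, as in Constantin and Escher \cite{CE}.

Section \ref{sec2} sets up the spectral problem along characteristics and derives the identity for the Weyl function. Section \ref{sec3} contains the estimates on the Jacobian needed for Theorem \ref{time}. In Section \ref{sec4} we determine the large-time limit of the Weyl function and prove the main results.

\medskip
\noindent{\bf Notations.} We write $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the norms of $L^2(\Omega)$ and $L^\infty(\Omega)$, and $|Z|$ for the measure of a set $Z$. Functions on $\T$ are identified with periodic functions on $\R$. A characteristic is a $C^1$ solution of $\dot X=u(X,t)$. The letters $C$ and $K$ stand for positive constants whose values may change.

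\section{Direct spectral problem}\label{sec2}

\subsection{Characteristics and local solutions}

\begin{lemma}\label{char}
Let $u$ be a shock-free solution with $|u|\le M$ on $\Omega\times[0,T]$. For two distinct characteristics, $d=X_2-X_1$ does not vanish on $[0,T]$, and
\begin{equation}\label{dd}
\ddot d=\bar u\,d,\qquad \bar u=\frac1d\int_{X_1}^{X_2}u\,dx .
\end{equation}
Moreover, for $0<t<T$,
\begin{equation}\label{lip}
\|u_x(t)\|_\infty\le\sqrt M+\frac1{\min\{t,T-t\}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $g(x,t)=\int_0^xu(y,t)\,dy$. By \eqref{ro}, the distribution $u_t+(u^2/2)_x-g$ depends on $t$ only. Pairing it with a test function of $x$ of integral one shows that it equals $\dot\gamma$ for a continuous function $\gamma(t)$. Thus $(u-\gamma)_t+(u^2/2)_x=g$, where the density, flux and source are continuous.

Let $X$ be a characteristic and $h\ne0$. The divergence theorem on the region between $X$ and $X+h$ gives
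\[
\frac{d}{dt}\int_X^{X+h}(u-\gamma)\,dx=-\frac12\big(u(X+h,t)-u(X,t)\big)^2+\int_X^{X+h}g\,dx .
\]
Integrate in time, divide by $h$, and let $h\to0$ from either side. The two resulting inequalities yield $\frac d{dt}(u(X,t)-\gamma)=g(X,t)$. Subtracting this for two characteristics, we obtain $\ddot d=\int_{X_1}^{X_2}u\,dx$, so that $|\ddot d|\le M|d|$. If $d$ vanishes at some time, then so does $\dot d$, and hence $d\equiv0$. This proves the first assertion.

The difference quotient $z=\dot d/d$ of $u$ satisfies
\begin{equation}\label{ric}
\dot z=\bar u-z^2,\qquad|\bar u|\le M,
\end{equation}
on all of $[0,T]$. Where $z>\sqrt M$ we have $\dot z\le-(z-\sqrt M)^2$, so $z(t)\le\sqrt M+1/t$. Reversing time gives $z(t)\ge-\sqrt M-1/(T-t)$. By Peano's theorem every point lies on a characteristic defined on $[0,T]$, and \eqref{lip} follows.
\end{proof}

Let $S(t)$ be the Fourier multiplier $e^{-it/k}$, which is unitary on each $H^s\cap L^2_*$. For spatially Lipschitz solutions, $uu_x$ is locally bounded in time with values in $L^2_*$, and \eqref{ro} is equivalent to
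\begin{equation}\label{duh}
u(t)=S(t)u_0-\int_0^tS(t-\tau)(uu_x)(\tau)\,d\tau .
\end{equation}
We use the standard local theory: for $s>3/2$ and $u_0\in H^s\cap L^2_*$, equation \eqref{duh} has a solution in $C([0,T);H^s)$ for some $T>0$, which continues as long as $\int_0^T\|u_x\|_\infty dt<\infty$. See \cite{SSK} for the line. On either domain this follows from the energy method for the Burgers equation and the commutator estimate of \cite{KP}, because $S(t)$ does not contribute to the energy estimates.

\begin{Proposition}\label{local}
Let $u_0\in L^2_*$ be Lipschitz. There is a unique maximal shock-free solution on an interval $[0,T_+)$. It is Lipschitz in $x$, locally uniformly in $t\in[0,T_+)$. It conserves the $L^2$ norm and preserves $H^s$ regularity for $s>3/2$. Both $|u|$ and $u_x$ are bounded above on $\Omega\times[0,T_+)$. If $T_+<\infty$, then $\operatorname{ess\,inf}_xu_x\to-\infty$ as $t\to T_+$.
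\end{Proposition}

\begin{proof}
Any shock-free solution with these data is Lipschitz in $x$, by \eqref{ric} near $t=0$ and by \eqref{lip} afterwards. For two such solutions, \eqref{duh} gives
\[
\frac d{dt}\|u-v\|_2^2=-\frac12\int(u+v)_x(u-v)^2dx .
\]
Taking $v=0$ proves conservation of the $L^2$ norm. If $|u_x|,|v_x|\le K$, we obtain
\begin{equation}\label{stab}
\|u(t)-v(t)\|_2\le e^{Kt/2}\|u(0)-v(0)\|_2,
\end{equation}
which proves uniqueness.

If $v\in L^2_*$ is Lipschitz and $v'\le\kappa$, then
\begin{equation}\label{int}
\|v\|_\infty^3\le3\kappa\|v\|_2^2 .
\end{equation}
Indeed, $|v(x)|\ge|v(x_0)|-\kappa|x-x_0|$ on one side of any point $x_0$. Let $M$ and $\kappa$ be the suprema of $|u|$ and $u_x$ on $\Omega\times[0,T]$. By \eqref{ric} and \eqref{int},
\[
\kappa\le\max\{\|u_0'\|_\infty,\sqrt M\},\qquad M^3\le3\kappa\|u_0\|_2^2 .
\]
Hence $M$ and $\kappa$ are bounded in terms of $\|u_0\|_2$ and $\|u_0'\|_\infty$ alone. The inequality $\dot z\ge-M-z^2$ then bounds $u_x$ from below on a time interval whose length depends only on these two norms.

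The smooth solutions with mollified data therefore exist on a common interval, with a common Lipschitz constant. They converge in $C_tL^2$ by \eqref{stab}, and uniformly by \eqref{int}. This proves existence, with a time depending only on the two norms, and gives the last assertion. Persistence of $H^s$ regularity follows from uniqueness and the continuation criterion.
\end{proof}

\subsection{Spectral analysis of the Lax pair}

In the rest of this section $u_0\in L^2_*$ is Lipschitz and $0<T<T_+$. Let $X(\xi,t)$ be the characteristic with $X(\xi,0)=\xi$, and put $U(\xi,t)=u(X(\xi,t),t)$.

We first explain where the spectral problem comes from. The Lax pair of \eqref{ro} is
\[
\psi_{xxx}=\lambda F\psi,\qquad\psi_t=\frac1{3\lambda}\psi_{xx}-u\psi_x+u_x\psi .
\]
For a smooth solution, with dots denoting derivatives along a characteristic, it gives
\[
\dot\psi=u_x\psi+\frac1{3\lambda}\psi_{xx},\qquad\dot\psi_x=\frac13\psi,\qquad\dot\psi_{xx}=\frac13\psi_x-u_x\psi_{xx}.
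\]
Since $\dot u_x+u_x^2=U$, elimination leads to $\partial_t(\ddot\psi-U\psi)=\psi/(27\lambda)$. At the singular value $\lambda=\infty$ this contains the Schr\"odinger equation
\begin{equation}\label{schr}
\varphi_{tt}=U(\xi,t)\varphi .
\end{equation}
Only \eqref{schr} is used below, and it is justified directly by the next lemma.

\begin{lemma}\label{jac}
At every point $\xi$ where $u_0$ is differentiable, the derivatives $q=X_\xi$ and $q_t=U_\xi$ exist, with difference quotients converging uniformly for $t\in[0,T]$. The Jacobian $q$ solves \eqref{schr} with $q(\xi,0)=1$ and $q_t(\xi,0)=u_0'(\xi)$. Also
\[
C(T)^{-1}\le q\le C(T),\qquad u_x(X,t)=q_t/q .
\]
If $u_0\in H^3$, then
\begin{equation}\label{tr}
F(X(\xi,t),t)\,q(\xi,t)^3=F_0(\xi).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dd}, the quotient $(X(\xi',t)-X(\xi,t))/(\xi'-\xi)$ solves a linear equation whose coefficient tends uniformly to $U(\xi,\cdot)$ as $\xi'\to\xi$. Its initial values tend to $(1,u_0'(\xi))$. This proves the first two assertions. The bounds hold because $X$ is the flow of a Lipschitz vector field, and the formula for $u_x$ is the chain rule. Finally, differentiating \eqref{ro} gives $F_t+uF_x+3u_xF=0$, which implies \eqref{tr}.
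\end{proof}

By \eqref{tr}, the reciprocal variable $dy=F^{1/3}(dx-u\,dt)$ satisfies $dy=F_0^{1/3}d\xi$. Thus $\xi$ is a relabelling of $y$ that remains valid where $F_0$ vanishes. We control the Jacobian through
\begin{equation}\label{ABP}
A(\xi,T)=\int_0^Tq\,dt,\quad B(\xi,T)=\int_0^Tq^{-2}dt,\quad P(\xi,T)=\int_0^TA(\xi,t)\,q^{-2}dt .
\end{equation}
Integration by parts and H\"older's inequality give
\begin{equation}\label{hol}
\int_0^Tq\,B(\xi,t)\,dt=AB-P,\qquad0\le P\le AB,\qquad T^3\le A^2B .
\end{equation}

\subsection{Weyl function}

Let $\varphi_1,\varphi_2$ solve \eqref{schr} with initial values $(1,0)$ and $(0,1)$. They are Lipschitz in $\xi$. For almost every $\xi$,
\[
q=\varphi_1+u_0'\varphi_2,\qquad\varphi_2=qB .
\]
Hence $\varphi_2(\xi,T)$ has a positive lower bound, which holds for all $\xi$ by continuity. The Weyl function of \eqref{schr} on $[0,T]$ is
\[
m(\xi,T)=\frac{\varphi_1(\xi,T)}{\varphi_2(\xi,T)} .
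\]
The corresponding solution $\chi=\varphi_1-m\varphi_2$ satisfies $\chi=1$, $\chi_t=-m$ at $t=0$, and $\chi=0$ at $t=T$.

\begin{Proposition}\label{weyl}
The function $m(\cdot,T)$ is Lipschitz, and for almost every $\xi$,
\begin{equation}\label{key}
m+u_0'=\frac1B,\qquad m_\xi+\frac13=\frac{2P}{3B^2}.
\end{equation}
In particular, $m(\xi,T)+\xi/3$ is increasing in $\xi$, and $m$ is decreasing in $T$.
\end{Proposition}

\begin{proof}
The first identity is $m+u_0'=q/\varphi_2$ at $t=T$. For two labels $\xi,\xi'$, integrating the derivative of the Wronskian of the two Weyl solutions gives
\[
m(\xi',T)-m(\xi,T)=\int_0^T\big(U(\xi',t)-U(\xi,t)\big)\chi(\xi',t)\chi(\xi,t)\,dt .
\]
So $m$ is Lipschitz, and Lemma \ref{jac} gives $m_\xi=\int_0^Tq_t\chi^2dt$ almost everywhere.

The Wronskian $q_t\chi-q\chi_t$ is constant in $t$, with value $u_0'+m=1/B$, where $B=B(\xi,T)$. Therefore
\[
(q\chi^2)_t=3q_t\chi^2-\frac{2\chi}{B}.
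\]
Integration over $[0,T]$ yields $-1=3m_\xi-2B^{-1}\int_0^T\chi\,dt$. Finally,
\[
\chi(\xi,t)=\frac{q(\xi,t)}B\int_t^Tq(\xi,\tau)^{-2}d\tau,
\]
so that $\int_0^T\chi\,dt=P/B$ by Fubini's theorem. This proves \eqref{key}.
\end{proof}

\section{Estimates on the Jacobian}\label{sec3}

Throughout this section $u_0\in H^3\cap L^2_*$ and $0<T<T_+$. We regard $A,B,P$ as functions of $\xi$ with $T$ fixed.

\subsection{Differential identities}

\begin{lemma}\label{ident}
We have
\begin{align}
&A_\xi=\tfrac16A^2-\tfrac13F_0(AB-P),\qquad B_\xi=-\tfrac23P+\tfrac13F_0B^2,\label{AB}\\
&\big(A+\tfrac12F_0B\big)_\xi=\tfrac16(A-F_0B)^2+\tfrac12F_0'B.\label{E}
\end{align}
Where $F_0>0$, the function $G=F_0^{-1/3}(A+\frac12F_0B)$ satisfies
\begin{equation}\label{G}
G_\xi\ge-\tfrac16(F_0')^2F_0^{-7/3}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{jac}, $(\log q)_{t\xi}=u_{xx}q=\frac13(q-F_0q^{-2})$. Since $q=1$ at $t=0$,
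\[
q_\xi(\xi,t)=\tfrac13q(\xi,t)\big(A(\xi,t)-F_0(\xi)B(\xi,t)\big).
\]
Differentiating \eqref{ABP} and using \eqref{hol} gives \eqref{AB}. The terms containing $P$ cancel in \eqref{E}. With $D=A-F_0B$, it follows that
\[
G_\xi=F_0^{-1/3}\Big(\frac16D^2-\frac{F_0'}{3F_0}D\Big),
\]
and completing the square proves \eqref{G}.
\end{proof}

\begin{lemma}\label{upper}
If $F_0\le0$ on $[\alpha,\beta]$, then for $\alpha<\xi<\beta$,
\[
T^3(\beta-\xi)^2\int_\alpha^\xi|F_0|\le108 .
\]
\end{lemma}

\begin{proof}
On $[\alpha,\beta]$, \eqref{AB} and \eqref{hol} give $(1/A)_\xi\le-\frac16$ and $(1/B)_\xi\ge\frac13|F_0|$. Integrate the first inequality over $[\xi,\beta]$ and the second over $[\alpha,\xi]$. Since $A$ and $B$ are positive,
\[
\frac1{A(\xi)}\ge\frac{\beta-\xi}6,\qquad\frac1{B(\xi)}\ge\frac13\int_\alpha^\xi|F_0| .
\]
Now use $T^3\le A^2B$.
\end{proof}

\begin{lemma}\label{cont}
If $T_+<\infty$, then $\sup_\xi B(\xi,T)\to\infty$ as $T\to T_+$.
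\end{lemma}

\begin{proof}
The potential $U$ is bounded by Proposition \ref{local}, so \eqref{schr} gives $|q_t|\le K$ on $\R\times[0,T_+)$. Hence
\[
B(\xi,T)\ge\int_0^T\big(q(\xi,T)+K\tau\big)^{-2}d\tau .
\]
If $B$ were bounded, then $q(\xi,T)$ would have a positive lower bound for $T_+/2\le T<T_+$. Then $u_x=q_t/q$ would be bounded, contrary to Proposition \ref{local}. The conclusion follows because $B$ increases with $T$.
\end{proof}

\subsection{Estimates near the threshold}

All constants in this subsection depend only on $n,r,p,\Lambda$. Put
\[
T_0=\max\{1,r^{-(p+3)/3}\},\qquad N=T+T_0,\qquad\ell=N^{-3/(p+3)},
\]
so that $\ell\le\min\{1,r\}$.

\begin{Proposition}\label{near}
There are $\delta,K>0$ with the following property. If {\rm(H)} holds and $F_0\ge-\delta\ell^p$, then
\[
B(\xi,T)\le K\ell^{-p-1}\quad\text{for all }\xi,
\]
and $A(\xi_j,T)\le K\ell^{-1}$ for each $j$ with $F_0(\xi_j)\le0$.
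\end{Proposition}

\begin{proof}
We find a point where $G\le KN$ and propagate this bound to the left.

\smallskip
\emph{Step 1: a starting point.} On the line, $q\to1$ as $\xi\to+\infty$, uniformly for $t\in[0,T]$. Thus $G\to\frac32T$, and any point far enough to the right will do.

On the circle let $J=(\xi_1+r,\xi_1+2r)$, where $\Lambda^{-1}\le F_0\le\Lambda$. Since $\int_\T A\,d\xi=2\pi T$, the set $\{A>KN\}$ has measure at most $2\pi/K$. By \eqref{AB} and \eqref{hol}, on $J$ we have
\[
\Big(\frac1B\Big)_\xi\le\frac{2A}{3B}-\frac1{3\Lambda}.
\]
Integrating the derivative of $\min\{1/B,1/(KN)\}$ over $J$ gives
\[
\frac1{3\Lambda}\big|J\cap\{B>KN\}\big|\le\frac1{KN}+\frac2{3KN}\int_JA\,d\xi\le\frac6K .
\]
For large $K$ there is therefore a point of $J$ where $A,B\le KN$. After enlarging $K$, we have $G\le KN$ at this point.

\smallskip
\emph{Step 2: the complement of the intervals $I_j$.} Here $F_0\ge\Lambda^{-1}$. By \eqref{G}, as $\xi$ decreases, $G$ grows in total by at most $\frac16\Lambda^{7/3}\|F_0'\|_2^2\le KN$. Wherever $G\le KN$ in this region, we also have
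\[
B\le2F_0^{-2/3}G\le KN\le K\ell^{-p-1}.
\]

\emph{Step 3: crossing an interval $I_j$.} Suppose that $G(\xi_j+r)\le K_0N$. Introduce the variable $z=(\xi_j-\xi)/\ell$, with $|z|\le r/\ell$, and set
\[
a=\ell A,\qquad b=\ell^{p+1}B,\qquad\tilde P=\ell^{p+2}P,\qquad f=\ell^{-p}F_0,\qquad g=G/N .
\]
Then $0\le\tilde P\le ab$ and $g=f^{-1/3}(a+\frac12fb)$. With primes denoting $z$-derivatives, Lemma \ref{ident} gives
\begin{align}
&a'=-\tfrac16a^2+\tfrac13f(ab-\tilde P),\qquad b'=\tfrac23\tilde P-\tfrac13fb^2,\label{s1}\\
&(a+\tfrac12fb)'\le\tfrac12f'b,\label{s2}\\
&g'\le\tfrac16(f')^2f^{-7/3}\quad\text{where }f>0.\label{s3}
\end{align}
By (H), we have $zf'\ge0$, $|f'|\le\Lambda|z|^{p-1}$, and
\[
f(0)+\frac{|z|^p}{p\Lambda}\le f(z)\le f(0)+\Lambda|z|^p,\qquad f(0)\ge-\delta .
\]

If $f(0)\ge1$, the right side of \eqref{s3} has integral at most $K$. Hence $g\le K$ and $b\le2f^{-2/3}g\le K$ on the whole interval.

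Suppose instead that $f(0)<1$. Let $\rho\in(0,1]$ be a number to be fixed, and assume $\delta\le\rho^p/(2p\Lambda)$. Then
\begin{equation}\label{flow}
f(z)\ge\frac{|z|^p}{2p\Lambda}\quad\text{for }|z|\ge\rho,\qquad|f(z)|\le1+\Lambda\quad\text{for }|z|\le1 .
\end{equation}
For $|z|\ge\rho$, the right side of \eqref{s3} is thus at most $K|z|^{-2-p/3}$. We cross the interval in four stages.

For $z\le-1$, \eqref{s3} gives $g\le K_1$, with $K_1$ independent of $\rho$. By \eqref{flow}, this bounds $b$ for $z\le-1$, and bounds $a$ at $z=-1$.

On $[-1,-\rho]$ we have $f>0$ and $f'\le0$. By \eqref{s2}, the function $a+\frac12fb$ is nonincreasing, so $a$ remains bounded. Then $b'\le\frac23ab$ bounds $b$. We obtain $a+b\le K_2$ on $[-1,-\rho]$, with $K_2$ still independent of $\rho$.

On $[-\rho,\rho]$, \eqref{s1} and \eqref{flow} give $(a+b)'\le(1+\Lambda)(a+b)^2$. We now fix
\[
\rho=\min\Big\{1,\frac1{4(1+\Lambda)K_2}\Big\},
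\]
which ensures that $a+b\le2K_2$ on this interval.

Finally, $f(\rho)$ is bounded above and below by \eqref{flow}, so $g(\rho)\le K$. Another application of \eqref{s3} bounds $g$, and hence $b$, for $z\ge\rho$.

In both cases $b\le K$ on $I_j$ and $G(\xi_j-r)\le KN$. In the second case we also have $a(0)\le K$. Here $K$ and the required smallness of $\delta$ depend only on $K_0,n,r,p,\Lambda$.

\smallskip
Starting from the point found in Step 1, we apply Steps 2 and 3 alternately, along the line or once around the circle. Only $n$ intervals are crossed. Taking the smallest of the $n$ values of $\delta$ finishes the proof of Proposition \ref{near}.
\end{proof}

\section{Global existence and wave breaking}\label{sec4}

\subsection{Time evolution of the Weyl function}

The next proposition says that, for a global solution, the Jacobian is the principal solution of \eqref{schr} at $t=\infty$ in the sense of \cite[Chapter XI]{Ha}. The initial slope can then be recovered from the Weyl function.

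\begin{Proposition}\label{limit}
Let $u_0\in L^2_*$ be Lipschitz, and suppose that $T_+=\infty$. Then
\[
\lim_{T\to\infty}m(\xi,T)=-u_0'(\xi)\quad\text{for almost every }\xi .
\]
Consequently $u_0$ satisfies \eqref{crit}.
\end{Proposition}

\begin{proof}
By \eqref{key}, we must show that $B(\xi,\infty)=\infty$ almost everywhere. If this fails, there are $R,K>0$ for which the set
\[
Z=\{\xi\in[-R,R]:B(\xi,\infty)\le K\}
\]
has positive measure. For $T\ge1$, Proposition \ref{weyl} gives $-\|u_0'\|_\infty\le m(\xi,T)\le m(\xi,1)$. This holds for every $\xi$ by continuity. Integrating the second identity in \eqref{key} over $[-R,R]$, we obtain
\[
\frac2{3K^2}\int_ZP(\xi,T)\,d\xi\le m(R,T)-m(-R,T)+\frac{2R}3\le C,
\]
with $C$ independent of $T$. Therefore
\begin{equation}\label{fin}
\int_0^\infty\!\!\int_ZA(\xi,t)\,q(\xi,t)^{-2}\,d\xi\,dt<\infty .
\end{equation}

On the other hand, \eqref{hol} gives $A(\xi,t)\ge K^{-1/2}t^{3/2}$ on $Z$. By Proposition \ref{local}, $|u|\le M$ for all times, so
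\[
\int_Zq\,d\xi\le X(R,t)-X(-R,t)\le2R+2Mt .
\]
Jensen's inequality now yields
\[
\int_ZA\,q^{-2}d\xi\ge\frac{K^{-1/2}|Z|^3\,t^{3/2}}{(2R+2Mt)^2}.
\]
The right side is not integrable in $t$, which contradicts \eqref{fin}.

Thus $\xi/3-u_0'(\xi)$ is the almost everywhere limit of the increasing functions $\xi/3+m(\xi,T)$. It agrees almost everywhere with a nondecreasing function, which is \eqref{crit}.
\end{proof}

\subsection{Proofs of the main results}

We begin with the global existence statement.

\begin{lemma}\label{glob}
If $u_0\in L^2_*$ satisfies \eqref{crit}, then $u_0$ is Lipschitz, $T_+=\infty$, and $\|u_x(t)\|_\infty\le2\|u_0\|_2^{2/5}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $v\in L^2_*$ be smooth with $v''\le1/3$, and let $|v'(x_0)|=\kappa>0$. On an interval of length $3\kappa/2$ on one side of $x_0$, we have $|v'|\ge\kappa/2$. On the circle this interval is shorter than a period, because $v$ is strictly monotone on it. Hence
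\[
\|v\|_2^2\ge\frac{\kappa^2}4\cdot\frac1{12}\Big(\frac{3\kappa}2\Big)^3=\frac9{128}\kappa^5,
\]
and so $\|v'\|_\infty\le2\|v\|_2^{2/5}$.

Convolution with a nonnegative mollifier preserves \eqref{crit} and does not increase the $L^2$ norm. By \eqref{tr}, the solutions with mollified data satisfy $u_{xx}\le1/3$ as long as they exist. They therefore obey the stated Lipschitz bound and are global. By \eqref{stab} and \eqref{int}, they converge on each bounded time interval to a shock-free solution with data $u_0$ and the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{glob} shows that \eqref{crit} is sufficient. Conversely, let $u$ be a shock-free solution on $[0,\infty)$. By \eqref{lip}, $u(t_0)$ is Lipschitz for each $t_0>0$. Proposition \ref{limit}, applied from time $t_0$, gives $1-3u_{xx}(t_0)\ge0$. Letting $t_0\to0$ proves \eqref{crit}.

The remaining assertions for positive times follow from Proposition \ref{local} and Lemma \ref{glob}. For negative times, use the symmetry $u(x,t)\mapsto u(-x,-t)$, which preserves both \eqref{ro} and \eqref{crit}.
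\end{proof}

\begin{proof}[Proof of Theorem \ref{time}]
For (i), apply Lemma \ref{upper} with $\beta-\alpha=l$ and $\xi=\alpha+l/3$. It gives $T^3\le729/(\varepsilon l^3)$ for every $T<T_+$.

For (ii), let $\xi_j$ be a point where $F_0=-\varepsilon$. By (H), if $\varepsilon_0$ is small, then $F_0\le-\varepsilon/2$ for $|\xi-\xi_j|\le(\varepsilon/2\Lambda)^{1/p}$. Part (i) gives the upper bound.

For the lower bound, suppose that $\varepsilon\le\delta(T_++T_0)^{-3p/(p+3)}$. Then Proposition \ref{near} applies to every $T<T_+$ and bounds $B$ uniformly, contradicting Lemma \ref{cont}. Hence
\[
T_+>(\delta/\varepsilon)^{\frac13+\frac1p}-T_0,
\]
which gives the lower bound once $\varepsilon_0$ is small enough.

For (iii), take $j$ with $F_0(\xi_j)=0$. Then $F_0'(\xi_j)=0$ and $F_0''(\xi_j)\ge\Lambda^{-1}$. Proposition \ref{near} applies for every $T$, and for $T\ge1$ it gives
\[
\min_{0\le t\le T}q(\xi_j,t)\le\frac{A(\xi_j,T)}T\le CT^{-2/5}.
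\]
Differentiating \eqref{tr} twice at $\xi_j$, we find
\[
-3\,\partial_x^4u(X(\xi_j,t),t)=F_0''(\xi_j)\,q(\xi_j,t)^{-5}.
\]
These two formulas prove (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{main}, the data with $T_+=\infty$ are those satisfying \eqref{crit}, and they form a closed set. For $s>5/2$, this set contains a neighbourhood of zero by the Sobolev embedding. For $s\le5/2$, the functional $v\mapsto v''(0)$ is unbounded on the smooth elements of $H^s\cap L^2_*$. Every smooth datum therefore has arbitrarily small perturbations that violate \eqref{crit}. Since smooth data are dense, the corollary follows.
\end{proof}

\end{document}
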